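\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A short proof of localisation\\for the biased random walk\\on the range of a random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Croydon showed that, for $d\geq 5$ and any non-trivial bias, the biased random walk on the range of a two-sided simple random walk in $\mathbb{Z}^d$ localises on the scale $\log n$. This article gives a short proof of his theorem, which also covers $d=4$. Neither cut-times nor an auxiliary one-dimensional chain are used. Instead, two elementary inequalities for reversible Markov chains are applied on the range itself, and all that is required of the underlying path is a Brownian scaling limit and the absence of macroscopic loops.
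\end{abstract}

\section{Introduction}

A particle in a disordered medium need not be helped along by an external field, since the field also holds it in any region that can only be left by moving upstream. On supercritical percolation clusters, this effect makes the speed of a strongly biased random walk vanish \cite{BGP,Sznitman}. Near criticality, the bends of the cluster's backbone are expected to act as traps too \cite{BD}. As a model for this last mechanism, Croydon \cite{Croydon} studied the biased random walk on the range of a simple random walk in dimensions $d\geq5$, and proved that it localises at a distance of order $\log n$ from the origin, however weak the bias (see also the survey \cite{Survey}). Our purpose is to give a simpler proof of that theorem.

The model is as follows. Under a probability measure $\mathbf{P}$, let $(S_k)_{k\geq0}$ and $(S_{-k})_{k\geq 0}$ be independent simple random walks on $\mathbb{Z}^d$ with $S_0=0$. The range $\mathcal{G}$ of $S=(S_k)_{k\in\mathbb{Z}}$ is the graph with vertices $S_k$ and edges $\{S_k,S_{k+1}\}$, $k\in\mathbb{Z}$. Given $\beta>1$, and writing $x^{(1)}$ for the first coordinate of $x$, we attach to the edges and vertices of $\mathcal{G}$ the weights
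\[\mu_{\{x,y\}}:=\beta^{\max\{x^{(1)},y^{(1)}\}},\qquad \mu(x):=\sum_{e\ni x}\mu_e,\]
and regard $\mu$ as a measure on the vertices. The biased random walk $X=(X_m)_{m\geq0}$ steps from $x$ to a neighbour $y$ in $\mathcal{G}$ with probability $\mu_{\{x,y\}}/\mu(x)$. Its quenched law when started from $x$ is denoted by $\mathbf{P}^\mathcal{G}_x$, and its annealed law by $\mathbb{P}:=\int\mathbf{P}_0^\mathcal{G}(\cdot)\,{\rm d}\mathbf{P}$.

To say where $X$ localises, we need two more definitions. First, for $n\geq2$, put
\begin{equation}\label{scaling}
r:=\frac{\log n}{\log\beta},\qquad N:=dr^2,\qquad B^n(t):=\frac{S_{Nt}}{r}\quad(t\in\mathbb{R}),
\end{equation}
where $S$ is interpolated linearly. By Donsker's theorem, $B^n$ converges in distribution, for the topology of locally uniform convergence, to a standard two-sided Brownian motion $B$ in $\mathbb{R}^d$. Let $W^n$ and $W$ be the first coordinates of $-B^n$ and $-B$, respectively. Second, for a continuous $w:\mathbb{R}\to\mathbb{R}$ with $w(0)=0$, set
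\[\theta_+:=\inf\Big\{t\geq0:\ w(t)-\min_{[0,t]}w\geq1\Big\},\qquad h_+:=\max_{[0,\theta_+]}w,\]
and let $b_+$ be the first point of $[0,\theta_+]$ at which $w$ attains its minimum over that interval. Define $\theta_-$, $h_-$ and $b_-$ in the same way, moving leftwards from $0$. (The times $\theta_\pm$ are almost surely finite for both $W^n$ and $W$.) Finally, let
\[b(w):=\begin{cases}b_+,&\mbox{if }h_+\leq h_-,\\ b_-,&\mbox{otherwise.}\end{cases}\]
This is a standard way of describing the bottom of the valley of depth one around the origin, familiar from the theory of Sinai's walk \cite{Kesten,Shi,Sinai}.

\begin{thm}\label{mainthm}
Let $\beta>1$ and $d\geq4$, and define the $S$-measurable random variables $L_n:=B^n(b(W^n))/\log\beta$. For every $\varepsilon>0$,
\[\lim_{n\to\infty}\mathbb{P}\left(\left|\frac{X_n}{\log n}-L_n\right|>\varepsilon\right)=0.\]
Furthermore, under $\mathbf{P}$, the sequence $L_n$ converges in distribution to
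\[L_\beta:=\frac{B(b(W))}{\log\beta}.\]
\end{thm}

\begin{rem}
For $d\geq5$, this is \cite[Theorem 1.1]{Croydon}, and the formula for $L_\beta$ displays the fact, noted there, that the law of $L_\beta\log\beta$ does not depend on $\beta$. We do not know of an earlier proof for $d=4$.
\end{rem}

The proof in \cite{Croydon} observes $X$ at the cut-points of $S$, which yields a one-dimensional random walk in a random environment. An ergodic theorem for cut-times then gives an invariance principle for the potential of this walk, the proof of Sinai's theorem in \cite[Section 2.5]{Zeitouni} is adapted to it, and further estimates control the time that $X$ spends between cut-points. This route is closed when $d=4$, because the two-sided path then has no cut-times.

Here we dispense with the reduction to one dimension. Our starting point is that only \emph{upper} bounds on effective resistances are needed. These can be read off by following $S$, and loops cannot spoil them. Wherever one might expect to need a lower bound, in order to show that $X$ does not cross a barrier, it is enough to know that the top of the barrier has small $\mu$-measure. The only remaining danger is a loop long enough to bypass a barrier, and for $d\geq 5$ this is ruled out by a union bound. Moreover, since the number of relevant vertices is $n^{o(1)}$, every sum can be replaced by its largest term.

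Several ingredients are borrowed. The plan of showing that the walk first reaches the bottom of a valley and then stays there goes back to Sinai \cite{Sinai}. The use of the invariant measure for the second step is as in \cite{Croydon,Zeitouni}, where it is applied to a reflected walk, and the identification of $-S^{(1)}\log\beta$ as the potential is from \cite{Croydon}. For Sinai's walk on $\mathbb{Z}$, a proof based on potential theory and spectral analysis appears in \cite{BF}, and one that separates the quenched estimates from the study of the environment appears in \cite{Freire}.

The rest of the article has two parts. Section \ref{pathsec} establishes localisation on deterministic paths without long loops, and contains all the estimates on $X$. Section \ref{srwsec} checks the hypotheses for simple random walk, and deduces Theorem \ref{mainthm}.

\section{Biased random walk on a path without long loops}\label{pathsec}

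In this section the environment is deterministic. We begin with the two inequalities on which the argument rests. The first is immediate from reversibility: for all vertices $x,y$ and all $m\geq0$,
\begin{equation}\label{rev}
\mathbf{P}^\mathcal{G}_x(X_m=y)=\frac{\mu(y)}{\mu(x)}\,\mathbf{P}^\mathcal{G}_y(X_m=x)\leq\frac{\mu(y)}{\mu(x)}.
\end{equation}
For the second, let $D$ be a finite set of vertices and, for $x,y\in D$, let $g(x,y)$ be the expected number of visits that $X$, started from $x$, makes to $y$ before leaving $D$. Write $R(y)$ for the effective resistance between $y$ and $D^c$ when the edges have conductances $\mu_e$. We recall from \cite[Chapter 2]{LP} that $g(y,y)=\mu(y)R(y)$, and that $R(y)$ is at most the sum of $\mu_e^{-1}$ along any path from $y$ to $D^c$. Since $g(x,y)\leq g(y,y)$ by the strong Markov property, and $g(x,y)/\mu(y)$ is symmetric by reversibility,
\begin{equation}\label{green}
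g(x,y)\leq\mu(y)\min\{R(x),R(y)\}.
\end{equation}

Next, we describe the shape of potential that causes localisation. Say that a continuous function $w:\mathbb{R}\to\mathbb{R}$ \emph{traps at} $b>0$ if there exist $a<0$ and $c>b$ such that:
\begin{itemize}
\item[(V1)] $w(t)>w(b)$ for all $t\in[a,c]\setminus\{b\}$;
\item[(V2)] $w(u)-w(t)<1$ whenever $a\leq t\leq u\leq b$;
\item[(V3)] $w(a)>\max_{[0,b]}w$ and $\min\{w(a),w(c)\}>w(b)+1$.
\end{itemize}
Say that $w$ traps at $b<0$ if $t\mapsto w(-t)$ traps at $-b$. Lastly, the length of the loops of a path $S$ will be measured by
\[\ell_n(K):=\sup\left\{|i-j|/N:\ S_i=S_j,\ |i|\leq KN,\ j\in\mathbb{Z}\right\}.\]

\begin{propn}\label{main}
Let $\beta>1$. For each $n\geq 2$, let $S^n=(S^n_k)_{k\in\mathbb{Z}}$ be a nearest-neighbour path in $\mathbb{Z}^d$ with $S^n_0=0$ that visits no vertex infinitely often. Let $\mathcal{G}_n$ be its range, and define $B^n$ and $\ell_n$ from $S^n$. Suppose that $B^n\to f$ locally uniformly, that $\ell_n(K)\to0$ for every $K\in\mathbb{N}$, and that $w:=-f^{(1)}$ traps at $b$. Then, for every $\varepsilon>0$,
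\[\lim_{n\to\infty}\mathbf{P}_0^{\mathcal{G}_n}\left(\left|\frac{X_n}{r}-f(b)\right|>\varepsilon\right)=0.\]
\end{propn}

\begin{proof}
Reversing a path does not change its range, so we may assume that $b>0$. Take $a$ and $c$ as in (V1)--(V3), and abbreviate $S^n$ to $S$ and $\mathcal{G}_n$ to $\mathcal{G}$. Label each vertex by the rescaled time of the last visit to it:
\[\phi(x):=N^{-1}\max\{k:S_k=x\}.\]
All the $o(1)$ terms below are uniform over labels $\phi(x)$ and times $k/N$ in a fixed bounded interval. The labels are distinct multiples of $1/N$, so such an interval contains only $n^{o(1)}$ of them. If $x$ and $y$ are neighbours, then $x=S_i$ and $y=S_j$ for some $i,j$ with $|i-j|=1$, and the assumption on $\ell_n$ gives first $i/N=\phi(x)+o(1)$ and then $\phi(y)=j/N+o(1)$. Thus
\begin{equation}\label{steps}
\phi(y)=\phi(x)+o(1)\qquad\mbox{for neighbours }x,y.
\end{equation}
Similarly, $\phi(0)=o(1)$. Moreover, $x/r=B^n(\phi(x))=f(\phi(x))+o(1)$. As $x$ lies in at most $2d$ edges, each of weight between $\beta^{x^{(1)}}$ and $\beta^{x^{(1)}+1}$, and $\beta^r=n$, the convergence of $B^n$ also yields
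\begin{equation}\label{weights}
\mu(x)=n^{-w(\phi(x))+o(1)},\qquad \mu_{\{S_k,S_{k+1}\}}=n^{-w(k/N)+o(1)}.
\end{equation}
By the continuity of $f$, it is enough to prove that $\mathbf{P}_0^\mathcal{G}(|\phi(X_n)-b|\geq\delta)\to0$ for each small $\delta>0$.

\medskip
\emph{Reaching the bottom.} Let $\tau$ be the exit time of $X$ from $D:=\{x:a<\phi(x)<b\}$, a finite set that contains $0$ for large $n$. The vertex $S_{\lceil Nb\rceil}$ has label at least $b$, so it is not in $D$. Following $S$ to this vertex, either from time $N\phi(y)$ or from time $0$, we obtain from (\ref{weights}) that
\[R(y)\leq n^{\max_{[\phi(y),b]}w+o(1)}\quad(y\in D),\qquad R(0)\leq n^{\max_{[0,b]}w+o(1)}.\]
The first of these bounds and (\ref{green}) give
\[\mathbf{E}_0^\mathcal{G}(\tau)=\sum_{y\in D}g(0,y)\leq\sum_{y\in D}\mu(y)R(y)\leq n^{\kappa+o(1)},\qquad\mbox{where }\kappa:=\max_{a\leq t\leq u\leq b}(w(u)-w(t)).\]
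Since $\kappa<1$ by (V2), Markov's inequality shows that $\mathbf{P}_0^\mathcal{G}(\tau>n)\to0$. Now let $A$ be the set of vertices in $D$ having a neighbour with label at most $a$. By (\ref{steps}), $\phi=a+o(1)$ on $A$. To leave $D$ on the side of $a$, the walk must first visit $A$, so (\ref{green}) and the second resistance bound give
\[\mathbf{P}_0^\mathcal{G}(\phi(X_\tau)\leq a)\leq\sum_{y\in A}g(0,y)\leq\mu(A)R(0)\leq n^{-w(a)+\max_{[0,b]}w+o(1)},\]
which tends to $0$ by (V3). Hence, with probability tending to one, $\tau\leq n$ and $X_\tau$ belongs to the set $Z$ of vertices that have label at least $b$ and a neighbour in $D$. By (\ref{steps}), $\phi=b+o(1)$ on $Z$.

\medskip
\emph{Staying at the bottom.} Among the vertices with labels in $[a,c]$, let $F$ consist of those with $|\phi-b|\geq\delta$, and let $\partial$ consist of those having a neighbour with label outside $[a,c]$. By (V1), there is an $\eta>0$ such that $w(\phi)\geq w(b)+\eta$ on $F$. By (\ref{steps}), labels in $\partial$ are within $o(1)$ of $a$ or $c$. Suppose that $X$ starts from $z\in Z$ and that $m\leq n$. If $|\phi(X_m)-b|\geq\delta$, then either $X_m\in F$, or $X_j\in\partial$ for some $j<m$. Therefore (\ref{rev}) and (\ref{weights}) imply
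\[\mathbf{P}_z^\mathcal{G}(|\phi(X_m)-b|\geq\delta)\leq\frac{\mu(F)+n\mu(\partial)}{\mu(z)}\leq n^{-\eta+o(1)}+n^{1+w(b)-\min\{w(a),w(c)\}+o(1)}.\]
By (V3), this tends to $0$, uniformly in $z\in Z$ and $m\leq n$. An application of the strong Markov property at $\tau$ completes the proof.
\end{proof}

\section{Application to the range of simple random walk}\label{srwsec}

We now return to the setting of Theorem \ref{mainthm}, and verify the hypotheses of Proposition \ref{main}. The first lemma deals with loops.

\begin{lem}\label{looplem}
If $d\geq4$, then $\ell_n(K)\to0$ in $\mathbf{P}$-probability for every $K\in\mathbb{N}$.
\end{lem}

\begin{proof}
The local limit theorem gives $\mathbf{P}(S_i=S_j)\leq C|i-j|^{-d/2}$ for $i\neq j$. Hence, for $\varepsilon>0$ and large $n$,
\[\mathbf{P}(\ell_n(K)>\varepsilon)\leq 2(2KN+1)\sum_{m>\varepsilon N}Cm^{-d/2}\leq C'K\varepsilon^{1-d/2}N^{2-d/2},\]
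where $C$ and $C'$ depend only on $d$. This proves the lemma for $d\geq5$.

For $d=4$, the same bound reads $\mathbf{P}(\ell_n(K)>M)\leq C'K/M$, so it suffices to show that $\mathbf{P}(\varepsilon<\ell_n(K)\leq M)\to0$ for each fixed $M$. On this event, $B^n$ lies in the closed set of paths $f$ such that $f(s)=f(t)$ for some $s,t$ with $|s|\leq K$ and $\varepsilon\leq|t-s|\leq M$. Brownian motion in $\mathbb{R}^4$ almost surely has no double points \cite{DEK}, so $B$ lies in this set with probability zero, and the portmanteau theorem gives the claim.
\end{proof}

The second lemma collects the properties of the Brownian valley that we need. They are classical in substance (cf.\ \cite[Section 2.5]{Zeitouni}), but we include a proof.

\begin{lem}\label{valleylem}
Almost surely, $W$ traps at $b(W)$, and the map $w\mapsto b(w)$ is continuous at $W$ with respect to locally uniform convergence.
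\end{lem}

\begin{proof}
The following statements, and their mirror images, hold almost surely. Since $W$ takes negative values immediately after time $0$, we have $0<b_+<\theta_+$. Since no two local minima of a Brownian path have the same value, $b_+$ is the only minimiser of $W$ on $[0,\theta_+]$. By the strong Markov property, $W$ exceeds $W(\theta_+)=W(b_+)+1$ at times arbitrarily soon after $\theta_+$.

We next check that $h_+\neq h_-$ almost surely. Let $h\in(0,1)$. If $(W(t))_{t\geq0}$ hits $h$ before $h-1$, which has probability $1-h$, then it does so before time $\theta_+$, and $h_+\geq h$. Otherwise, $\theta_+$ is no later than the hitting time of $h$, and $h_+\leq h$. Thus $\mathbf{P}(h_+>h)\leq1-h\leq\mathbf{P}(h_+\geq h)$ for all $h\in(0,1)$. It follows that the independent variables $h_+$ and $h_-$ are uniform on $[0,1]$, and so almost surely distinct.

By symmetry, we may suppose that $h_+<h_-$, so that $b:=b(W)=b_+$. Choose $c>\theta_+$ with $W(c)>W(b)+1$, close enough to $\theta_+$ that $W>W(b)$ on $[\theta_+,c]$. Fix $h\in(h_+,h_-)$, and let $a$ be the largest negative time at which $W=h$. Then (V3) holds, because
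\[W(a)=h>h_+=\max_{[0,\theta_+]}W\geq W(b)+1.\]
As $h<h_-$, we have $a>\theta_-$, and so the definition of $\theta_-$ gives
\[W>h-1>W(b)\qquad\mbox{on }[a,0].\]
This completes the verification of (V1). Since $W\leq h$ on $[a,b]$, it also gives (V2) for $t\leq0$. For $t\geq0$, (V2) holds because $b<\theta_+$.

Finally, let $w_n\to W$ locally uniformly. The functions $w_n(t)-\min_{[0,t]}w_n$ converge locally uniformly to $W(t)-\min_{[0,t]}W$, which is less than $1$ on $[0,\theta_+)$ and exceeds $1$ arbitrarily soon after $\theta_+$. Hence $\theta_+(w_n)\to\theta_+$. Consequently $h_+(w_n)\to h_+$ and, the minimiser being unique, $b_+(w_n)\to b_+$. The same is true on the left, and $h_+\neq h_-$, so $b(w_n)\to b(W)$.
\end{proof}

It remains to combine these lemmas with Proposition \ref{main}.

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Donsker's theorem and Lemma \ref{looplem}, the pair $(B^n,(\ell_n(K))_{K\in\mathbb{N}})$ converges in distribution to $(B,0)$ in the Polish space $C(\mathbb{R},\mathbb{R}^d)\times[0,\infty]^{\mathbb{N}}$. Since $B^n$ determines $S$, Skorohod's representation theorem \cite[Theorem 6.7]{Billingsley} provides copies $S^n$ of $S$ and a Brownian motion $B$, all on one probability space, for which this convergence holds almost surely. Let $L_n$ be computed from $S^n$. The continuity in Lemma \ref{valleylem} shows that, almost surely,
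\[L_n=\frac{B^n(b(W^n))}{\log\beta}\rightarrow\frac{B(b(W))}{\log\beta}=L_\beta,\]
which proves the second assertion of the theorem. By transience and Lemma \ref{valleylem}, the hypotheses of Proposition \ref{main} almost surely hold with $f=B$ and $b=b(W)$. As $\log n=r\log\beta$ and $L_n\to L_\beta$, it follows that, almost surely,
\[\mathbf{P}_0^{\mathcal{G}_n}\left(\left|\frac{X_n}{\log n}-L_n\right|>\varepsilon\right)\rightarrow0.\]
The expectation of the left-hand side is the annealed probability in the theorem, because $S^n$ has the same law as $S$. The first assertion thus follows by bounded convergence.
\end{proof}

We close by spelling out the limit law. The last $d-1$ coordinates of $B$ are independent of $W$, and so $L_\beta\log\beta$ is distributed as
\[\left(-W(b(W)),\ |b(W)|^{1/2}\,\xi\right),\]
where $\xi$ is a standard Gaussian vector in $\mathbb{R}^{d-1}$, independent of $W$. The first coordinate is almost surely positive, and $b(W)$ has the limit law of Sinai's walk, whose density was computed in \cite{Kesten}.

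\begin{thebibliography}{99}

\bibitem{BD} M.~Barma and D.~Dhar, \emph{Directed diffusion in a percolation network}, J. Phys. C \textbf{16} (1983), 1451--1458.

\bibitem{BGP} N.~Berger, N.~Gantert and Y.~Peres, \emph{The speed of biased random walk on percolation clusters}, Probab. Theory Related Fields \textbf{126} (2003), 221--242.

\bibitem{Billingsley} P.~Billingsley, \emph{Convergence of probability measures}, second ed., Wiley, New York, 1999.

\bibitem{BF} A.~Bovier and A.~Faggionato, \emph{Spectral analysis of Sinai's walk for small eigenvalues}, Ann. Probab. \textbf{36} (2008), 198--254.

\bibitem{Croydon} D.~A. Croydon, \emph{Slow movement of a random walk on the range of a random walk in the presence of an external field}, Probab. Theory Related Fields \textbf{157} (2013), 515--534. Numbering refers to arXiv:1203.0405.

\bibitem{Survey} D.~A. Croydon, \emph{An introduction to the trapping experienced by biased random walk on the trace of biased random walk}, arXiv:2003.06950.

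\bibitem{DEK} A.~Dvoretzky, P.~Erd\H{o}s and S.~Kakutani, \emph{Double points of paths of Brownian motion in $n$-space}, Acta Sci. Math. (Szeged) \textbf{12} (1950), 75--81.

\bibitem{Freire} M.~V. Freire, \emph{Application of moderate deviation techniques to prove Sinai's theorem on RWRE}, arXiv:1403.7535.

\bibitem{Kesten} H.~Kesten, \emph{The limit distribution of Sinai's random walk in random environment}, Phys. A \textbf{138} (1986), 299--309.

\bibitem{LP} R.~Lyons and Y.~Peres, \emph{Probability on trees and networks}, Cambridge University Press, New York, 2016.

\bibitem{Shi} Z.~Shi, \emph{Sinai's walk via stochastic calculus}, Milieux al\'eatoires, Panor. Synth\`eses, vol.~12, Soc. Math. France, Paris, 2001, pp.~53--74.

\bibitem{Sinai} Ya.~G. Sinai, \emph{The limiting behavior of a one-dimensional random walk in a random medium}, Theory Probab. Appl. \textbf{27} (1982), 256--268.

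\bibitem{Sznitman} A.-S. Sznitman, \emph{On the anisotropic walk on the supercritical percolation cluster}, Comm. Math. Phys. \textbf{240} (2003), 123--148.

\bibitem{Zeitouni} O.~Zeitouni, \emph{Random walks in random environment}, Lectures on probability theory and statistics, Lecture Notes in Math., vol.~1837, Springer, Berlin, 2004, pp.~189--312.

\end{thebibliography}

\end{document}
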